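\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,mathtools,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\spt}{\mathrm{spt}\,}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[A short proof of one-dimensionality]{A short proof of Schultz's one-dimensionality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schultz showed that if optimal transport maps exist from all absolutely continuous measures, then a single open subset isometric to an interval forces a metric measure space to be a one-dimensional manifold, possibly with boundary. We prove this by covering the space with three explicit open sets, each isometric to a subset of the real line. From optimal transport we use only the definition of an optimal map. We also derive Schultz's two companion theorems, on absolutely continuous targets and on one-dimensional tangents. In the former, the $MCP(K,N)$-condition is relaxed to non-degeneracy of the measure.
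\end{abstract}
\maketitle

\section{Introduction}
In several classes of spaces with a lower Ricci curvature bound, being one-dimensional somewhere implies being one-dimensional everywhere. For Ricci limit spaces this is a result of Honda \cite{Honda} (see also Chen \cite{Chen}), and for $RCD^*(K,N)$-spaces of Kitabeppu and Lakzian \cite{KL}. Schultz \cite{Schultz} found that the curvature bound can be replaced by the existence of optimal transport maps. A curvature bound alone does not keep the dimension constant, as shown by the $MCP$-spaces of Ketterer and Rajala \cite{KR} and the $CD(0,N)$-spaces of Magnabosco \cite{Magnabosco}.

This note gives a short proof of the main theorem of \cite{Schultz}, which is Theorem \ref{main} below. The original proof has a topological part, modelled on \cite{KL}, and a transport part. The first prolongs the given interval to a maximal one, treats separately the cases of a circle, a line and an interval with a finite end, and constructs two geodesics that branch near that end. The second sends mass from the interval to the length measure on the two branches, and excludes an optimal map by cyclical monotonicity and a case analysis on the order of the points.

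We keep Schultz's idea of sending mass from the interval to two branches, but replace both arguments. On each branch we put a \emph{translate of the source measure itself}. Expanding a square then identifies the optimal plan, and if that plan is a map, the two translates coincide (Lemma \ref{shift}). The maximal interval is not needed at all. If $x$ and $o$ are two points of the given interval, a geodesic from $o$ to a point $y$ with $d(o,y)<d(x,y)$ cannot pass through $x$. Away from $o$, this open condition fixes the initial segment of the geodesic, so that $d(o,\cdot)$ is a chart. Two such charts and the interval cover the space.

The rest of the note, which is not needed for Theorem \ref{main}, treats the other two theorems of \cite{Schultz}. The same charts work when only absolutely continuous targets are allowed (Theorem \ref{ac}), and the statement about tangents (Theorem \ref{tangent}) reduces to the main theorem as in \cite{Schultz}.

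Lemma \ref{shift} has familiar relatives. It adapts the textbook example of a segment whose mass must be split between two parallel translates, see \cite{Santambrogio}, and its computation is the usual proof that translations are optimal. Cavalletti \cite[Section 4]{Cavalletti} also excludes branching by splitting a monotone transport evenly between two geodesics, in a setting where \emph{every} optimal plan is known to be a map.

\section{Preliminaries}
Our standing assumptions are those of \cite{Schultz}: $(X,d)$ is a complete, separable, locally compact length space, and $\m$ is a locally finite Borel measure with $\spt\m=X$. By the Hopf--Rinow theorem, closed balls are compact and any two points are joined by a geodesic. For us a \emph{geodesic} is an isometric embedding $s\mapsto\gamma_s$ of an interval $[0,r]$ into $X$. A geodesic $\alpha\colon[0,\ell]\to X$ \emph{extends} $\gamma$ if $\ell\ge r$ and $\alpha|_{[0,r]}=\gamma$.

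\subsection{Optimal mass transportation}
We write $\P(X)$ for the Borel probability measures on $X$, $\P_2(X)$ for those with finite second moment, and $\P_2^{ac}(X)$ for the measures $\mu\in\P_2(X)$ with $\mu\ll\m$. A \emph{plan} from $\mu$ to $\nu$ is a measure $\sigma\in\P(X\times X)$ with marginals $\mu$ and $\nu$. It is \emph{optimal} if it minimises $\int d^2\d\sigma$ among all such plans. It is \emph{induced by a map} if $\sigma=(\id,T)_\#\mu$ for a Borel map $T\colon X\to X$. When both hold, $T$ is an \emph{optimal map}.

The hypotheses in \cite{Schultz} are phrased with optimal geodesic plans, that is, measures on geodesics whose endpoints form an optimal plan. They imply the hypotheses used here. Indeed, an optimal geodesic plan induced by a map yields an optimal map on passing to endpoints. For Theorem \ref{tangent}, recall also that every optimal plan lifts to an optimal geodesic plan by a measurable selection of geodesics. So if the optimal geodesic plan is unique and induced by a map, every optimal plan is induced by a map.

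\subsection{Gromov--Hausdorff tangents}\label{GH}
This subsection is used only in Theorem \ref{tangent}. The set $\Tan(X,x)$ consists of the pointed Gromov--Hausdorff limits of $(X,d/\rho_i,x)$ with $\rho_i\to0$. If $X$ is locally metrically doubling, every such sequence has a convergent subsequence by Gromov's compactness theorem \cite[Section 8.1]{BBI}. If moreover $\Tan(X,x)=\{(\R,0)\}$, it follows that $(X,d/\rho,x)\to(\R,0)$ as $\rho\to0$. In particular, for every sufficiently small $\rho>0$ there is a map $h_\rho\colon\bar B(x,8\rho)\to[-8,8]$ with $0.1$-dense image such that
\begin{equation}\label{approx}
h_\rho(x)=0,\qquad \Bigl|\,|h_\rho(y)-h_\rho(z)|-\frac{d(y,z)}{\rho}\Bigr|\le0.1\quad\text{for all }y,z\in\bar B(x,8\rho).
\end{equation}

\section{One-dimensionality of metric measure spaces}

\begin{theorem}[{\cite[Theorem 3.1]{Schultz}}]\label{main}
Suppose that
\begin{enumerate}
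\item there is an optimal map from each $\mu\in\P_2^{ac}(X)$ to each $\nu\in\P_2(X)$, and
\item some ball $B(x,r)$ is isometric to an open interval.
\end{enumerate}
Then every point of $X$ is the centre of a ball isometric to $(-\varepsilon,\varepsilon)$ or to $[0,\varepsilon)$ for some $\varepsilon>0$. In particular, $X$ is a one-dimensional manifold, possibly with boundary.
\end{theorem}

For $1<N<\infty$, hypothesis (1) holds in very strict $CD(K,N)$-spaces \cite{SchultzCD} and in essentially non-branching $MCP(K,N)$-spaces \cite{CM}. As in \cite{Schultz}, this gives the following.

\begin{corollary}
A space in either of these classes is a one-dimensional manifold, possibly with boundary, as soon as one of its balls is isometric to an open interval.
\end{corollary}

Optimal transport enters the proof of Theorem \ref{main} only through the next lemma.

\begin{lemma}\label{shift}
Let $\gamma\colon[0,r]\to X$ be a geodesic, $\lambda\in\P([0,r])$, $L\ge0$ and $g\coloneqq d(\gamma_0,\cdot)-L$. For $i=1,2$, let $\nu_i\in\P(X)$ be such that $g_\#\nu_i=\lambda$ and $\nu_i$-almost every point lies on a geodesic extending $\gamma$. If there is an optimal map $T$ from $\gamma_\#\lambda$ to $\nu\coloneqq\frac12(\nu_1+\nu_2)$, then $\nu_1=\nu_2$.
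\end{lemma}

\begin{proof}
Identify $\gamma_s$ with $s$. If $y$ lies on a geodesic extending $\gamma$, then $d(s,y)=|L+g(y)-s|$ for all $s\in[0,r]$. Under any plan $\sigma$ from $\lambda$ to $\nu$, both $s$ and $g(y)$ have law $\lambda$. Hence $g(y)-s$ has mean zero, and
\[
\int d^2(s,y)\d\sigma(s,y)=L^2+\int(g(y)-s)^2\d\sigma(s,y).
\]
The last integral vanishes for the plan $(g,\id)_\#\nu$, so it vanishes for the optimal plan $(\id,T)_\#\lambda$. Under this plan we therefore have both $s=g(y)$ and $y=T(s)$ almost everywhere. Thus $T\circ g=\id$ holds $\nu$-almost everywhere, and so $\nu_i$-almost everywhere. This gives $\nu_i=T_\#g_\#\nu_i=T_\#\lambda$ for $i=1,2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After shrinking the ball and rescaling $d$, we may identify $I\coloneqq B(x,3)$ with $(-3,3)$, and $x$ with $0$. Define the open sets
\[
U_\pm\coloneqq\{y\in X: 1<d(\pm1,y)<d(0,y)\}.
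\]
They have the following two properties.
\begin{itemize}
\item[(a)] $X=I\cup U_+\cup U_-$. Indeed, a geodesic from $0$ to a point $y\notin I$ passes through $1$ or $-1$, and for that sign $d(\pm1,y)=d(0,y)-1\ge2$.
\item[(b)] \emph{Every geodesic from $1$ to a point $y\in U_+$ extends $\gamma_s\coloneqq1+s$, $s\in[0,1]$.} Indeed, up to time $1$ it stays in $I$, so it runs straight to $2$ or to $0$. It cannot pass through $0$, since $d(1,y)<d(0,y)$.
\end{itemize}

We claim that $f\coloneqq d(1,\cdot)$ embeds $U_+$ isometrically into $\R$. Let $y,z\in U_+$ with $f(y)\le f(z)$, and let $\alpha$ and $\beta$ be geodesics from $1$ to $y$ and to $z$. It is enough to show that $y$ lies on $\beta$, for then $d(y,z)=f(z)-f(y)$.

Choose $\lambda\in\P([0,1])$ so that $\gamma_\#\lambda$ is the normalised restriction of $\m$ to $[1,2]$. Since $I$ is open and $\spt\m=X$, we have $\spt\lambda=[0,1]$. Put $L\coloneqq f(y)-1$, and let $\nu_1$ and $\nu_2$ be the images of $\lambda$ under $s\mapsto\alpha_{L+s}$ and $s\mapsto\beta_{L+s}$. By (b) and hypothesis (1), Lemma \ref{shift} applies, so $\nu_1=\nu_2$. Hence
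\[
y=\alpha_{L+1}\in\spt\nu_1=\spt\nu_2=\beta([L,L+1]),
\]
and the claim is proved.

By symmetry, $U_-$ also embeds isometrically into $\R$. By (a), every point of $X$ is then the centre of a ball isometric to a subset of $\R$. As $X$ is geodesic and not a single point, this ball is connected and not a single point, so the subset is a non-degenerate interval. A smaller concentric ball is isometric to $(-\varepsilon,\varepsilon)$ or to $[0,\varepsilon)$.
\end{proof}

If optimal maps are assumed to exist only between absolutely continuous measures, some condition on $\m$ is necessary, see \cite[Example 3.4]{Schultz}. We use the following one.

\begin{definition}[cf.\ \cite{CMrigid}]
The measure $\m$ is \emph{non-degenerate} if, for every $o\in X$, every $t\in(0,1)$ and every compact set $A$ with $\m(A)>0$, the compact set
\[
A_t\coloneqq\{\eta_{t\ell}:\ \eta\colon[0,\ell]\to X\text{ is a geodesic},\ \ell\ge0,\ \eta_0=o,\ \eta_\ell\in A\}
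\]
has positive measure.
\end{definition}

The measure of an $MCP(K,N)$-space is non-degenerate, because the contraction of $\m|_A$ towards $o$ provided by that condition is absolutely continuous and concentrated on $A_t$ \cite{Ohta}. The next theorem therefore contains \cite[Theorem 3.5]{Schultz}, where $MCP(K,N)$ is assumed.

\begin{theorem}\label{ac}
Suppose that $\m$ is non-degenerate, that
\begin{enumerate}
\item there is an optimal map from each $\mu\in\P_2^{ac}(X)$ to each $\nu\in\P_2^{ac}(X)$, and that
\item some ball $B(x,r)$ is isometric to an open interval.
\end{enumerate}
Then the conclusion of Theorem \ref{main} holds.
\end{theorem}

We only need absolutely continuous measures to insert into Lemma \ref{shift}. The lemma below supplies them. It takes the place of the polar decompositions in \cite[Lemma 2.13]{KL} and \cite[Lemma 3.6]{Schultz}, and does not use the Bishop--Gromov inequality. Non-degeneracy is combined with Fubini's theorem for a related purpose by Bianchini and Cavalletti \cite{BC}.

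\begin{lemma}\label{uniform}
Let $\m$ be non-degenerate, $o,y\in X$, $f\coloneqq d(o,\cdot)$ and $0<\varepsilon<\ell\coloneqq f(y)$. Then there is $\nu\in\P_2^{ac}(X)$, concentrated on $B\coloneqq B(y,3\varepsilon)$, such that $f_\#\nu$ is the uniform probability measure on $[\ell-\varepsilon,\ell]$.
\end{lemma}

\begin{proof}
Let $\omega\coloneqq f_\#(\m|_B)$. It suffices to show that $\omega(E)>0$ for every compact $E\subset(\ell-\varepsilon,\ell)$ with $\mathcal L^1(E)>0$. Indeed, the uniform measure then has a density $\varphi$ with respect to $\omega$, and we take $\nu\coloneqq(\varphi\circ f)\,\m|_B$.

Fix $0<\delta<\ell-\max E$, so that $\delta<\varepsilon$ and $f>\max E$ on $\bar B(y,\delta)$. By Fubini's theorem,
\[
\int_0^1\m\bigl(\{w\in\bar B(y,\delta):tf(w)\in E\}\bigr)\d t=\int_{\bar B(y,\delta)}\frac{\mathcal L^1(E)}{f(w)}\d\m(w)>0.
\]
So for some $t\in(0,1)$ the compact set $A\coloneqq\{w\in\bar B(y,\delta):tf(w)\in E\}$ has positive measure. If $w'\in A_t$ comes from $w\in A$, then $f(w')=tf(w)\in E$ and
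\[
d(w',y)\le f(w)-f(w')+\delta<\varepsilon+2\delta<3\varepsilon.
\]
Hence $\omega(E)\ge\m(A_t)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ac}]
Keep the notation from the proof of Theorem \ref{main}. Optimal maps were used there only to show that $y$ lies on $\beta$. Let $\ell\coloneqq f(y)$, and suppose that $y'\coloneqq\beta_\ell$ differs from $y$. We have $y'\in U_+$, since
\[
d(0,y')\ge d(0,z)-d(y',z)>f(z)-d(y',z)=f(y')=\ell>1.
\]
Choose $0<\varepsilon<\frac12$ so that $B(y,3\varepsilon)$ and $B(y',3\varepsilon)$ are disjoint subsets of $U_+$. Lemma \ref{uniform} with $o=1$ gives $\nu_1,\nu_2\in\P_2^{ac}(X)$, concentrated on these two balls respectively, with $f_\#\nu_i$ uniform on $[\ell-\varepsilon,\ell]$.

Next apply Lemma \ref{uniform} with $o=0$ at the point $1+\varepsilon$. Since $d(0,\cdot)$ is the identity on $B(1+\varepsilon,3\varepsilon)\subset(0,3)$, it shows that the uniform measure on $[1,1+\varepsilon]\subset I$ belongs to $\P_2^{ac}(X)$. By (b) and hypothesis (1), we may now use Lemma \ref{shift} for $\gamma|_{[0,\varepsilon]}$, with $\lambda$ uniform on $[0,\varepsilon]$ and $L=\ell-\varepsilon$. It gives $\nu_1=\nu_2$, although the two balls are disjoint.
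\end{proof}

Finally, when all optimal plans are maps, the interval may be replaced by a tangent.

\begin{theorem}[{\cite[Theorem 3.10]{Schultz}}]\label{tangent}
Suppose that $X$ is locally metrically doubling, that
\begin{enumerate}
\item every optimal plan from any $\mu\in\P_2^{ac}(X)$ to any $\nu\in\P_2(X)$ is induced by a map, and that
\item $\Tan(X,x)=\{(\R,0)\}$ for some $x\in X$.
\end{enumerate}
Then the conclusion of Theorem \ref{main} holds.
\end{theorem}

The two ingredients of the proof, a blow-up at a nearest point and a target with two atoms, are those of \cite{Schultz}. For the first, compare also \cite{Chen,KL}. We merely arrange them into a direct argument.

\begin{proof}
Rescale $d$ so that the maps $h_\rho$ of Section \ref{GH} exist for all $\rho\le1$. Choose $p$ and $q$ with $|h_1(p)+3|\le0.1$ and $|h_1(q)-3|\le0.1$, and let $V\coloneqq B(p,\frac12)$ and $W\coloneqq B(q,\frac12)$. By \eqref{approx}, we have $2<d(x,\cdot)<4$ on $V\cup W$, while $h_1<0$ on $V$ and $h_1>0$ on $W$.

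We first show that every geodesic $\eta$ from $V$ to $W$ passes through $x$. It stays in $B(x,8)$, and cutting it into steps of length at most $\frac12$ we find consecutive points $a,b$ with $h_1(a)\le0<h_1(b)$. By \eqref{approx}, $d(x,b)\le0.7$. So a point $\eta_t$ nearest to $x$ satisfies $\rho\coloneqq d(x,\eta_t)<1$, and $\eta_{t\pm\rho}$ are defined. Suppose that $\rho>0$. The points $\eta_{t-\rho},\eta_t,\eta_{t+\rho}$ have distance between $\rho$ and $2\rho$ from $x$, so their images under $h_\rho$ have modulus in $[0.9,2.1]$. Consecutive images differ by at most $1.1$, so all three have the same sign. The outer two then differ by at most $1.2$, whereas \eqref{approx} requires at least $1.9$. Hence $\rho=0$.

Thus $d(v,w)=d(v,x)+d(x,w)$ for all $v\in V$ and $w\in W$. If distinct points $w,w'\in W$ had the same distance from $x$, all plans from $\m|_V/\m(V)$ to $\frac12(\delta_w+\delta_{w'})$ would have the same cost. The product plan would then be optimal without being induced by a map. Therefore $d(x,\cdot)$ is injective on $W$.

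Let $\alpha\colon[0,\ell]\to X$ be a geodesic from $x$ to $q$. If $w\in B(\alpha_{\ell-1/4},\frac14)\subset W$, then $s\coloneqq d(x,w)$ lies in $(\ell-\frac12,\ell)$, so $\alpha_s\in W$ and $w=\alpha_s$ by injectivity. This ball is therefore the open arc $\alpha((\ell-\frac12,\ell))$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
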